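\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hei}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\id}{id}

\title[Lipschitz reparametrization]{Sobolev mappings into metric spaces, Lipschitz reparametrization, and approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $p>n$. We prove that every $W^{1,p}$ mapping from a compact $n$-dimensional manifold $M$ into a metric space $X$ becomes Lipschitz after composition with a Lipschitz self-map of $M$, which can be taken to be the identity outside a set of small measure. As a consequence, Lipschitz mappings are dense in $W^{1,p}(M,X)$ for every metric space $X$, including the Heisenberg groups. For $n\geq2$ the range of exponents is optimal. The proof uses optimal transport to make room for the part of the domain where the gradient is large. We also show that Ahlfors $n$-regular quasisymmetric $n$-spheres are images of the round sphere under Lipschitz maps of degree one, and we extend the theorem on factorization through metric trees to Sobolev mappings.
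\end{abstract}

\maketitle

\section{Introduction}

This paper is about replacing a Sobolev mapping into a metric space by a Lipschitz one. A rectifiable curve becomes Lipschitz after a change of parameter, no matter what space it lies in. We show that Sobolev mappings of $n$ variables behave in a similar way when the exponent exceeds $n$.

Our starting point is the work of Esmayli and Haj{\l}asz \cite{EH} on metric differentiability, dimension and factorization of Lipschitz maps into arbitrary metric spaces. Variational problems and quasiconformal geometry produce mappings that are only Sobolev, and one would like to reduce their study to the Lipschitz case. For real valued functions this is done by convolution or truncation, but both operations leave a general target. The first main result says that the reduction is nevertheless possible.

\begin{theorem}\label{TA}
Let $M$ be a compact $n$-dimensional Riemannian manifold, with or without boundary, let $X$ be any metric space, and let $u\in W^{1,p}(M,X)$, $n<p<\infty$. Then for every $\eps>0$ there are a Lipschitz map $h:M\to M$ and an open set $E\subset M$ such that
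\begin{itemize}
\item[(a)] $v=u\circ h$ is Lipschitz;
\item[(b)] $h(x)=x$ for $x\notin E$, and $d(h(x),x)<\eps$ for all $x$;
\item[(c)] $|E|+\int_E(|Du|^p+|Dv|^p)<\eps$.
\end{itemize}
In particular, Lipschitz mappings are dense in $W^{1,p}(M,X)$.
\end{theorem}

Sobolev mappings and the scalar gradient $|Du|$ are defined in Section~\ref{Sob}. We always work with continuous mappings, which is no restriction if $p>n$ and $X$ is complete. Density refers to the Sobolev norm induced by any isometric embedding of $X$ into a Banach space. It follows from (a)--(c) because $|D(u-v)|\leq(|Du|+|Dv|)\chi_E$.

\begin{remark}
For $n\geq 2$ the condition $p>n$ cannot be relaxed. If $p<n$, density fails already for maps into a sphere \cite{Be,SU}. If $p=n$, it fails for suitable compact targets \cite{H1}, even for a manifold with one singular point \cite{HS}.
\end{remark}

When $X$ is a closed manifold, density for $p\geq n$ is a theorem of Schoen and Uhlenbeck \cite{SU}, and the case $p<n$ was settled by Bethuel \cite{Be} and by Hang and Lin \cite{HL}. As far as we know, all earlier positive results for singular targets and $n\geq2$ assume that $X$ has good retraction or extension properties \cite{H1,H2,HS}. For example, Haj{\l}asz and Schikorra \cite{HS} require $X$ to be Lipschitz $(n-1)$-connected. The Heisenberg group $\Hei^m$ has this property only if $n\leq m$. DeJarnette, Haj{\l}asz, Lukyanenko and Tyson \cite{DHLT} showed that density fails for maps of an $(m+1)$-ball into $\Hei^m$ when $m\leq p<m+1$; see \cite{Sch} for a discussion of the difficulties with larger exponents. Theorem~\ref{TA} gives density for all $m$ and $n$, and indeed for all sub-Riemannian targets, whenever $p>n$.

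Theorem~\ref{TA} rests on an estimate in which the constant does not depend on the target. Throughout the paper $Q_o=[-1,1]^n$.

\begin{theorem}\label{TB}
Let $n<p<\infty$. There is $C=C(n,p)$ with the following property. If $X$ is a metric space, $u\in W^{1,p}(Q_o,X)$, and $u|_{\partial Q_o}$ is Lipschitz, then there is a $C$-Lipschitz map $h:Q_o\to Q_o$, equal to the identity on $\partial Q_o$, such that
$$
\lip(u\circ h)\leq C\big(\lip(u|_{\partial Q_o})+\|Du\|_{L^p}\big).
$$
\end{theorem}

Such a map $h$ is onto. Thus $u\circ h$ has the same image and the same boundary values as $u$, and the two maps are homotopic within this image relative to the boundary.

\begin{remark}
The map $h$ that we construct is far from injective. We do not know whether it can be chosen to be a homeomorphism, or whether $L^p$ can be replaced by the Lorentz space $L^{n,1}$.
\end{remark}

We give two applications. An Ahlfors $n$-regular space quasisymmetric to $\Sph^n$ need not be bi-Lipschitz equivalent to $\Sph^n$, even if $n=2$ \cite{La}. The next result shows that one half of the bi-Lipschitz condition can be saved, at the price of injectivity.

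\begin{theorem}\label{TC}
Let $n\geq2$ and let $f$ be a quasisymmetric homeomorphism of $\Sph^n$ onto an Ahlfors $n$-regular metric space $X$. Then $f$ is a uniform limit of Lipschitz maps $\Sph^n\to X$ homotopic to $f$. In particular, every Ahlfors $2$-regular, linearly locally contractible metric $2$-sphere is the image of $\Sph^2$ under a Lipschitz map of degree one.
\end{theorem}

The second application carries the factorization theorem of \cite{EH} over to Sobolev mappings. We say that $u\in W^{1,p}(Q_o,X)$ has {\em rank at most one} if $\rank D(\pi\circ u)\leq1$ a.e.\ for every Lipschitz map $\pi:X\to\R^2$. For Lipschitz $u$ this means that $\rank\md(u,x)\leq1$ a.e., where $\md$ is the metric derivative; see \cite[Lemmata~3.4 and~3.13]{EH}.

\begin{theorem}\label{TD}
Let $2\leq n<p<\infty$. A mapping $u\in W^{1,p}(Q_o,X)$ has rank at most one if and only if $u=\phi\circ\psi$, where $Z$ is a metric tree, $\psi\in W^{1,p}(Q_o,Z)$, and $\phi:Z\to X$ is Lipschitz.
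\end{theorem}

Let us describe the proof of Theorem~\ref{TB}. Suppose that $\|Du\|_{L^p}=1$. The set where the maximal function of $|Du|^p$ exceeds $T^p$ has measure at most $CT^{-p}$. We divide it into small cubes and, by induction on the dimension, make $u$ Lipschitz on their boundaries. If the cubes could be enlarged by a factor of about $T$, each of them would pose the original problem again, with the same bound. There is enough volume for that, since $T^{n-p}$ is small. The Lipschitz constant outside the enlarged cubes may depend badly on $T$, but this does no harm, because that part of the domain is never touched again.

The difficulty is to deliver the volume to infinitely many cubes of unrelated sizes. Bi-Lipschitz maps cannot in general produce a prescribed change of volume \cite{BuK,McM}. We need only a one-sided bound, and we obtain it from a convex function whose subdifferentials at given points have given volumes.

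Several ingredients come from earlier work. The iteration over cubical holes follows Kaufman \cite{Ka} and Wenger and Young \cite{WY}. Working on generic skeleta goes back to White \cite{Wh} and Bethuel \cite{Be}, and truncation by the maximal function is taken from Acerbi and Fusco \cite{AF}. The convex function is provided by Brenier's theorem \cite{Br}, and we move along McCann's displacement interpolation \cite{Mc}. A different way of stretching small sets, in the plane, can be found in \cite{ACP}.

Statements labelled Lemma are known or routine, and new results are labelled Theorem or Proposition.

\subsection*{Structure of the paper}
Section~\ref{Pre} collects standard facts. Section~\ref{Room} contains the transport construction, and Section~\ref{Skel} treats skeleta. Theorem~\ref{TB} is proved in Section~\ref{PB}, Theorem~\ref{TA} in Section~\ref{PA}, and the two applications in Section~\ref{PCD}.

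\subsection*{Notation}
Cubes are closed, with edges parallel to the axes, and $\ell(Q)$ is the side length of $Q$. If $Q$ is a cube or a ball, $\theta Q$ is concentric with $Q$ and $\theta$ times as large. Balls are open. We write $|A|$ for the measure of $A$, $\omega_n$ for the volume of the unit ball, $\mathcal M$ for the centered Hardy--Littlewood maximal operator, and $I=[0,1]$. Unless stated otherwise, constants $C$ depend on $n$ and $p$ only.

\section{Preliminaries}\label{Pre}

\subsection{Sobolev mappings}\label{Sob}
Let $1<p<\infty$, and let $D$ be a cube, a bounded open subset of a Euclidean space, or a compact Riemannian manifold. Following Reshetnyak \cite{Re}, we say that a continuous map $u:D\to X$ belongs to $W^{1,p}(D,X)$ if there is $g\in L^p(D)$ such that, for every $1$-Lipschitz function $\varphi:X\to\R$, the composition $\varphi\circ u$ is weakly differentiable and $|\nabla(\varphi\circ u)|\leq g$ a.e. The least such $g$ is denoted by $|Du|$. It suffices to test the distance functions from a countable dense subset of $u(D)$. For a cube $Q$ of any positive dimension we put
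$$
\la u\ra_Q=\Big(\frac1{|Q|}\int_Q|Du|^p\Big)^{1/p},
\qquad
[u]_Q=\lip(u|_{\partial Q})+\la u\ra_Q .
$$

\begin{lemma}\label{L1}
Let $u:D\to X$ be continuous.
\begin{itemize}
\item[(a)] If $u\in W^{1,p}(Q,X)$ and $p>\dim Q$, then $\diam u(Q)\leq C\ell(Q)\la u\ra_Q$.
\item[(b)] If $u\in W^{1,p}(Q,X)$ and $|Du|\leq L$ a.e., then $u$ is $L$-Lipschitz on $Q$.
\item[(c)] Suppose that $u\in W^{1,p}(D,X)$, that $v$ is continuous and equal to $u$ outside a relatively open set $\Omega\subset D$, and that $v$ is of class $W^{1,p}$ in $\Omega$. Then $v\in W^{1,p}(D,X)$, and $|Dv|=|Du|$ a.e.\ outside $\Omega$.
\item[(d)] If $u_j\to u$ uniformly, $|Du_j|\leq g_j$, and $g_j\to g$ in $L^p$, then $u\in W^{1,p}(D,X)$ and $|Du|\leq g$.
\end{itemize}
\end{lemma}

All four statements follow from the scalar case. For (c), let $f=\varphi\circ v-\varphi\circ u$, note that $(|f|-\eps)_+\operatorname{sgn}f$ vanishes near $D\setminus\Omega$, and let $\eps\to0$. We also use freely that the class $W^{1,p}$ is preserved by bi-Lipschitz changes of variables, by adding a dummy variable, and by gluing continuous maps along finitely many Lipschitz hypersurfaces.

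\subsection{Homotopies}
By a {\em homotopy} on a cube $Q$ we mean a map $U\in W^{1,p}(Q\times I,X)$ whose ends $U_0$ and $U_1$ belong to $W^{1,p}(Q,X)$; here $U_t=U(\cdot,t)$. Its {\em cost} is
$$
\la U\ra_Q=\la\tilde U\ra_{Q\times[0,\ell(Q)]},\qquad\text{where } \tilde U(x,s)=U(x,s/\ell(Q)).
$$
The quantities $\la u\ra_Q$, $[u]_Q$ and $\la U\ra_Q$ all scale like a Lipschitz constant. A concatenation of boundedly many homotopies costs at most a constant times the sum of their costs.

Suppose that $u\in W^{1,p}(Q,X)$, and that on each of countably many non-overlapping cubes $q\subset Q$ we have a homotopy of $u|_q$, relative to $\partial q$, with values in $u(q)$. Let $U$ be equal to these homotopies on the cubes and stationary elsewhere. Then $U$ is continuous, because $u$ is uniformly continuous and $\ell(q)\to0$. By Lemma~\ref{L1}(c),
\begin{equation}\label{glue}
|Q|\la U\ra_Q^p\leq\int_Q|Du|^p+\sum_q|q|\la U\ra_q^p,
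\end{equation}
and $U$ is a homotopy provided that this sum and $\sum_q|q|\la U_1\ra_q^p$ are finite.

\begin{lemma}\label{L2}
Let $Q$ be a cube centered at $0$, let $\pi$ be the radial retraction of the whole space onto $Q$, and let $0<\theta<1$. If $[u]_Q<\infty$, then $u_\theta(x)=u(\pi(x/\theta))$ is a rescaled copy of $u$ on $\theta Q$, and $|Du_\theta|\leq C_\theta\lip(u|_{\partial Q})$ outside $\theta Q$. Moreover, $u$ is joined to $u_\theta$ by a homotopy relative to $\partial Q$, with values in $u(Q)$, of cost at most $C_\theta[u]_Q$.
\end{lemma}

The homotopy is $u_{1-t+t\theta}$. We call this operation {\em shrinking $Q$ by the factor $\theta$}.

\begin{lemma}\label{L3}
Let $F$ be a cube of dimension at least two, with $\partial F$ divided into cubes $F'$ of side at least $\ell(F)/4$. Let $u\in W^{1,p}(F,X)$, and let $V:\partial F\times I\to X$ be continuous, with $V_0=u|_{\partial F}$, and a homotopy on each $F'$. Then $V$ extends to a homotopy $U$ of $u$, with values in $u(F)\cup V(\partial F\times I)$, such that
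$$
\la U\ra_F+\la U_1\ra_F\leq C\Big(\la u\ra_F+\sum_{F'}\la V\ra_{F'}\Big).
$$
\end{lemma}
\begin{proof}
Let $F=[-1,1]^d$, and put $\tau=(1+t)\|x\|_\infty-1$. Define $U(x,t)=u((1+t)x)$ if $\tau\leq0$, and $U(x,t)=V(x/\|x\|_\infty,\tau)$ if $\tau\geq0$. In the second region the change of variables $(x,t)\mapsto(x/\|x\|_\infty,\tau,\|x\|_\infty)$ is bi-Lipschitz, and for $t=1$ so is $x\mapsto(x/\|x\|_\infty,\tau)$.
\end{proof}

\begin{lemma}\label{L4}
Let $V\subset\R^n$ be open and connected. Let $\{K_j\}_{j=1}^m$ and $\{K_j'\}_{j=1}^m$ be two families of pairwise disjoint cubes in $V$, arranged in the same order if $n=1$. Then there is a smooth, compactly supported isotopy $\Theta_t$ of $V$ such that $\Theta_0=\id$ and $\Theta_1$ maps each $K_j$ onto $K_j'$ by a homothety.
\end{lemma}

To see this, make the cubes very small, move them to their new centers without collisions, expand them, and apply the isotopy extension theorem.

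\subsection{Convex functions}
\begin{lemma}\label{L5}
Let $\{x_i\}$ be a bounded, at most countable set of distinct points of $\R^n$, and let $m_i>0$ satisfy $\sum_im_i=\omega_nR^n$. Then there is a convex $R$-Lipschitz function $f:\R^n\to\R$ such that $|\partial f(x_i)|\geq m_i$ for all $i$.
\end{lemma}
\begin{proof}
By Brenier's theorem \cite{Br}, there is a convex function $\psi$ on $B(0,R)$ whose gradient pushes the Lebesgue measure forward to $\sum_im_i\delta_{x_i}$. Let $f(x)=\sup_{|y|<R}(x\cdot y-\psi(y))$. If $\nabla\psi(y)=x_i$, then $y\in\partial f(x_i)$.
\end{proof}

\begin{lemma}\label{L6}
Let $f:\R^n\to\R$ be convex and $R$-Lipschitz. For $t\geq0$ and $x\in\R^n$ there is a unique point $J_t(x)$ with $x\in J_t(x)+t\,\partial f(J_t(x))$. We have $J_0=\id$, $|J_t(x)-J_s(x)|\leq R|t-s|$, and
\begin{equation}\label{mono}
(J_t(x)-J_t(z))\cdot(x-z)\geq|J_t(x)-J_t(z)|^2 .
\end{equation}
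In particular, $J_t$ is $1$-Lipschitz.
\end{lemma}

This is Moreau's proximal map \cite{Mo}. For the estimate in $t$, write $x=y+t\xi$ with $\xi\in\partial f(y)$. Then $J_t(x)=y=J_s(y+s\xi)$, and $|x-(y+s\xi)|\leq R|t-s|$.

\subsection{Whitney cubes}\label{Whit}
A non-empty bounded open set $\Omega\subset\R^n$ is a union of non-overlapping dyadic cubes $W$ with
$$
\diam W\leq\dist(W,\R^n\setminus\Omega)\leq4\diam W,
$$
and the sides of touching cubes differ by a factor of at most $4$; see \cite[Chapter~VI]{St}. Let $\lambda\geq2$ be a power of two. Divide every $W$ into $\lambda^n$ equal cubes, and denote the resulting family by $\mathcal Q_\lambda(\Omega)$. The doubles $2q$ of its members lie in $\Omega$. Each double meets boundedly many others, and these have comparable sides. The bounds depend on $n$ only.

We need a cell structure on $\Omega$. For $x\in\Omega$, take a smallest cube $q\in\mathcal Q_\lambda(\Omega)$ containing $x$, and call the relatively open face of $q$ that contains $x$ the {\em cell} of $x$. The interior of $q$ counts as a face.

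The cells form a partition of $\Omega$. Indeed, if relatively open faces of two dyadic cubes meet, then the face of the smaller cube is contained in the other one, and they coincide if the cubes have equal size. Suppose that a relatively open face $F$ of $q$ meets a smaller cube $q'$ of the family. The dyadic cube of side $\ell(q)$ containing $q'$ contains $F$, lies in $\Omega$, and is a union of smaller cubes of the family. Hence $F$ is not a cell. Thus a cell is the cell of each of its points.

It also follows that the boundary of a cell is a union of cells, and that the cells of positive dimension contained in $q$ have sides between $\ell(q)/4$ and $\ell(q)$. From now on we identify cells with their closures.

\section{Making room by optimal transport}\label{Room}

The next result is the main new tool. It moves a family of balls rigidly, so that a convex set of prescribed volume opens up at the center of each of them. The map that undoes this motion is Lipschitz, with a constant independent of the number, sizes and positions of the balls.

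\begin{proposition}\label{Proom}
Let $B_i=B(x_i,R_i)$ be at most countably many balls such that the balls $2B_i$ are pairwise disjoint and contained in $\frac34Q_o$. Let $m_i>0$ and $\sum_im_i\leq\omega_n32^{-n}$. Then there are compact convex sets $G_i$, vectors $y_i$ with $|y_i|\leq1$, and a $C(n)$-Lipschitz map $k:Q_o\times I\to Q_o$ such that
\begin{itemize}
\item[(a)] $|G_i|\geq m_i$, $x_i+y_i\in G_i$, and the sets $\{x:\dist(x,G_i)<2R_i\}$ are pairwise disjoint and contained in $\frac78Q_o$;
\item[(b)] $k_0=\id$, and $k_t=\id$ on $\partial Q_o$ for all $t$;
\item[(c)] if $x-ty_i\in B_i$, then $k_t(x)=x-ty_i$;
\item[(d)] if $k_t(x)\in\frac12B_i$, then $x-ty_i\in\frac12B_i$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $f$ from Lemma~\ref{L5}, so that $R\leq1/32$, and $J_t$ from Lemma~\ref{L6}. Put $G_i=x_i+\partial f(x_i)$, choose $y_i\in\partial f(x_i)$, and let $z_i(t)=x_i+ty_i$. Then $J_t(z_i(t))=x_i$, and $J_1=x_i$ on $G_i$. Since $J_1$ is $1$-Lipschitz, it maps the $2R_i$-neighborhood of $G_i$ into $2B_i$. Since also $|J_t(x)-x|\leq1/32$, we obtain (a).

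Fix a Lipschitz function $0\leq\zeta\leq1$ equal to $1$ on $\frac78Q_o$ and to $0$ outside $\frac{15}{16}Q_o$, and set
$$
\tilde J_t(x)=x+\zeta(x)(J_t(x)-x).
$$
This is a $C(n)$-Lipschitz map from $Q_o\times I$ to $Q_o$. If one of the points $J_t(x)$, $\tilde J_t(x)$ lies in $\frac34Q_o$, then $x\in\frac78Q_o$ and the two points coincide.

Let $\chi$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and affine in between. For each $i$ define the following functions of $(x,t)$:
$$
a_i=\tilde J_t(x)-x_i,\qquad \chi_i=\chi(|a_i|/R_i),\qquad b_i=\nu_i(x-z_i(t)),
$$
where $\nu_i$ is the nearest point projection onto $\bar B(0,2R_i)$. Set
$$
k_t(x)=\tilde J_t(x)+\sum_i\chi_i\,(b_i-a_i).
$$
The $i$th term vanishes unless $\tilde J_t(x)\in2B_i$, so at most one term is non-zero at any point. The functions $a_i$ and $b_i$ are $C(n)$-Lipschitz, $\chi_i$ is $C(n)/R_i$-Lipschitz, and $|b_i-a_i|\leq4R_i$ where $\chi_i\neq0$. Hence the terms are uniformly Lipschitz, and so is their sum. If $\tilde J_t(x)\in2B_i$, then
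\begin{equation}\label{convex}
k_t(x)-x_i=(1-\chi_i)a_i+\chi_ib_i ,
\end{equation}
so $k_t(x)$ lies in the closure of $2B_i$. In particular, $k$ takes values in $Q_o$.

For $t=0$ we have $b_i=a_i$ wherever $\chi_i\neq0$, and on $\partial Q_o$ all $\chi_i$ vanish. This gives (b). If $|x-z_i(t)|<R_i$, then $|a_i|<R_i$, $\chi_i=1$ and $b_i=x-z_i(t)$, which gives (c).

Finally, suppose that $k_t(x)\in\frac12B_i$. By the above, $\tilde J_t(x)\in2B_i$, so \eqref{convex} holds. Inequality \eqref{mono} with $z=z_i(t)$ shows that $a_i\cdot b_i\geq0$. Assume that $|x-z_i(t)|\geq R_i$. Then $|b_i|\geq R_i$, and either $\chi_i=1$ or $|a_i|\geq R_i$. Therefore
$$
|k_t(x)-x_i|^2\geq(1-\chi_i)^2|a_i|^2+\chi_i^2|b_i|^2\geq R_i^2/2,
$$
which is a contradiction. Thus $|x-z_i(t)|<R_i$, and (d) follows from (c).
\end{proof}

\section{Making a mapping Lipschitz on a skeleton}\label{Skel}

We will derive Theorem~\ref{TB} from the following statement, which is better suited to induction on the dimension.

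\begin{theorem}\label{TH}
Let $1\leq n<p<\infty$, let $Q\subset\R^n$ be a cube, and let $u\in W^{1,p}(Q,X)$ satisfy $[u]_Q<\infty$. Then there is a homotopy $U$ of $u$, relative to $\partial Q$ and with values in $u(Q)$, such that
$$
\la U\ra_Q+\lip(U_1)\leq C(n,p)[u]_Q .
$$
\end{theorem}

In this section and the next we fix $p>n$ and {\em assume that Theorem~\ref{TH} holds for this $p$ in all dimensions $1\leq d<n$}. For $n=1$ nothing is assumed.

\begin{proposition}\label{Pskel}
Let $u\in W^{1,p}(D,X)$, where $D\subset\R^n$, and let $\Omega$ be a non-empty open set with closure in the interior of $D$. Then there is $U\in W^{1,p}(D\times I,X)$, stationary outside $\Omega$, such that $U_0=u$, $U_1\in W^{1,p}(D,X)$, and for every $q\in\mathcal Q_\lambda(\Omega)$,
\begin{equation}\label{skel}
U(q\times I)\subset u(2q),\qquad \la U\ra_q+[U_1]_q\leq C\la u\ra_{2q}.
\end{equation}
The constant $C$ does not depend on $\lambda$.
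\end{proposition}
\begin{proof}
{\em Step 1: putting the cells in general position.}
Let $g$ be a Borel representative of $|Du|$. For each $q$ choose a smooth function $0\leq\eta_q\leq1$, supported in $2q$ and equal to $1$ on $q$, with $|\nabla\eta_q|\leq C/\ell(q)$. Given vectors $\xi_q\in B(0,c\ell(q))$, let
$$
\Phi_t(x)=x+t\sum_q\eta_q(x)\xi_q .
$$
If $c=c(n)$ is small, the sum is $\frac12$-Lipschitz and $\Phi_t(q)\subset2q$. Hence the maps $\Phi_t$ are uniformly bi-Lipschitz, and the homotopy $u\circ\Phi_t$ costs at most $C\la u\ra_{2q}$ on $q$.

Choose the $\xi_q$ independently and uniformly at random. For $x\in q$, the distribution of $\Phi_1(x)$ is supported in $2q$ and has density at most $C\ell(q)^{-n}$. For a cell $F$ of positive dimension, let $Z_F$ be the average of $g^p\circ\Phi_1$ over $F$. Then
\begin{equation}\label{mean}
\mathbb E Z_F\leq C\la u\ra_{2q}^p\qquad\text{whenever } F\subset q .
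\end{equation}
Almost surely, $u\circ\Phi_1\in W^{1,p}(F,X)$ and $\la u\circ\Phi_1\ra_F^p\leq2^pZ_F$. Indeed, let $w=\varphi\circ u$ for one of the countably many test functions $\varphi$, and take mollifications $w_j$ with $\sum_j\|\nabla w_j-\nabla w\|_{L^p(2q)}^p<\infty$. By the density bound, almost surely $\nabla w_j\circ\Phi_1\to\nabla w\circ\Phi_1$ in $L^p(F)$, and $|\nabla w|\circ\Phi_1\leq g\circ\Phi_1$ a.e.\ on $F$. Also $w_j\to w$ uniformly on $2q$. This proves the assertion. Redefine $Z_F$ to be $+\infty$ on the exceptional null set.

There is $N_0=N_0(n)$ such that each $Z_F$ depends on at most $N_0$ of the vectors $\xi_q$, and each $\xi_q$ enters at most $N_0$ of the $Z_F$. Fix the vectors one at a time. By Chebyshev's inequality, each choice can be made so that none of the affected conditional expectations of the $Z_F$ grows by a factor greater than $2N_0$. In the end $Z_F\leq(2N_0)^{N_0}\mathbb EZ_F$ for all $F$. By \eqref{mean}, the map $u'=u\circ\Phi_1$ satisfies
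\begin{equation}\label{cells}
u'(q)\subset u(2q),\qquad\la u'\ra_F\leq C\la u\ra_{2q}\quad\text{for all cells } F\subset q \text{ of positive dimension.}
\end{equation}

{\em Step 2: induction over skeleta.}
For $d=1,\ldots,n-1$ we modify $u'$ as follows. Suppose that \eqref{cells} holds, and that $u'$ is $C\la u\ra_{2q}$-Lipschitz on all cells in $q$ of dimension less than $d$. Then $[u']_F\leq C\la u\ra_{2q}$ for every $d$-cell $F\subset q$. For $d\geq2$ this is because $\partial F$ is quasiconvex, and for $d=1$ it follows from Lemma~\ref{L1}(a).

Apply Theorem~\ref{TH} on each $d$-cell. The resulting homotopies are stationary on cells of lower dimension, so they fit together. Extend them to the cells of dimensions $d+1,\ldots,n$, in this order, by Lemma~\ref{L3}. The values and the estimates on a cell involve only the cells contained in it. Hence the homotopy costs at most $C\la u\ra_{2q}$ on $q$, and maps $q\times I$ into $u(2q)$. Its end satisfies \eqref{cells}, with a larger constant, and is $C\la u\ra_{2q}$-Lipschitz on the $d$-cells in $q$.

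After the last stage we have $[u']_q\leq C\la u\ra_{2q}$, by the same reasoning as for $d$-cells. Concatenate the $n$ homotopies and keep the result stationary outside $\Omega$. This gives \eqref{skel}. The map $U$ is continuous, because the cubes shrink as they approach $\partial\Omega$. Since $\sum_q|q|\la u\ra_{2q}^p\leq C\int_\Omega g^p$, Lemma~\ref{L1}(c) shows that $U$ and $U_1$ are of class $W^{1,p}$.
\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{PB}

The next proposition reduces the problem on a cube to the same problem, with the same bound, on a family of cubes of at most half the total volume.

\begin{proposition}\label{Pstep}
There is $C_1=C_1(n,p)$ with the following property. Let $Q\subset\R^n$ be a cube and let $u\in W^{1,p}(Q,X)$ satisfy $[u]_Q\leq A$. Then there are a homotopy $U$ of $u$, relative to $\partial Q$ and with values in $u(Q)$, and at most countably many disjoint cubes $K$ in the interior of $Q$, such that
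\begin{itemize}
\item[(a)] $\la U\ra_Q\leq C_1A$, and $|DU_1|\leq C_1A$ a.e.\ outside the cubes $K$;
\item[(b)] $[U_1]_K\leq A$ for each $K$;
\item[(c)] $\ell(K)\leq\ell(Q)/4$ for each $K$, and $\sum_K|K|\leq|Q|/2$.
\end{itemize}
\end{proposition}
\begin{proof}
By scaling we may assume that $Q=Q_o$ and $A=1$. We use two large parameters, $T$ and $\lambda$, which will be chosen in terms of $n$ and $p$. Constants $C$, $C_2$, $C_3$ do not depend on them, while constants $C_*$ may.

{\em Step 1: the bad set.}
Shrink $Q_o$ by the factor $\frac12$ and call the result $u^1$. Let $g=|Du^1|$, extended by zero outside $Q_o$. Then $\|g\|_{L^p}\leq C$, and $g\leq C$ outside $\frac12Q_o$. Hence, for large $T$, the open set
$$
\Omega=\{x:\mathcal M(g^p)(x)>T^p\}
$$
is contained in $\frac34Q_o$, and $|\Omega|\leq CT^{-p}$. Outside $\Omega$ we have $g\leq T$ a.e. If $\Omega$ is empty, we are done.

Otherwise let $W_i$ be its Whitney cubes, with centers $x_i$. Each $W_i$ is within distance $4\diam W_i$ of a point outside $\Omega$, so $\la u^1\ra_{2W_i}\leq CT$. For $q\in\mathcal Q_\lambda(\Omega)$ put $a_q=T+\la u^1\ra_{2q}$. Then $\sum_{q\subset W_i}a_q^p\leq C\lambda^nT^p$. Together with H\"older's inequality this gives
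\begin{equation}\label{aq}
T\leq a_q\leq CT\lambda^{n/p},\qquad\sum_{q\subset W_i}a_q^n\leq C\lambda^nT^n .
\end{equation}

{\em Step 2: isolating the cores.}
Proposition~\ref{Pskel} deforms $u^1$ to a map $u^2$ with $[u^2]_q\leq Ca_q$ for all $q$. Shrink every $q$ by the factor $\frac12$, obtaining $u^3$. This map is $C_*$-Lipschitz on the boundary of each $q$. Following a segment from one such boundary to the next, we see that it is $C_*$-Lipschitz on $\partial W_i$. Thus $[u^3]_{W_i}\leq C_*$. Shrink every $W_i$ by the factor $\theta=1/(4\sqrt n)$, obtaining $u^4$. By \eqref{skel} and \eqref{glue}, the homotopies used so far cost at most $C_*$ on $Q_o$, and $\|Du^4\|_{L^p}\leq C_*$.

Let $r_i=\theta\ell(W_i)$, $R_i=\sqrt n\,r_i$ and $B_i=B(x_i,R_i)$, so that $2B_i\subset W_i$. For $q\subset W_i$, let $c_q$ be the image of $\frac12q$ under the homothety of $W_i$ onto $\theta W_i$. We call $c_q$ a {\em core}. The cores are disjoint, and
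\begin{equation}\label{cores}
c_q\subset\operatorname{int}(\theta W_i)\subset\tfrac12B_i,\qquad\ell(c_q)=\frac{r_i}{2\lambda},\qquad[u^4]_{c_q}\leq C_2a_q .
\end{equation}
Outside the cores, $|Du^4|\leq C_*$ a.e.

{\em Step 3: choice of parameters.}
For $q\subset W_i$ define $s_q$ by requiring that $s_q/r_i$ is an integer power of two and that
\begin{equation}\label{sq}
C_2a_q/\lambda\leq s_q/r_i<2C_2a_q/\lambda .
\end{equation}
This is the side length to which we will enlarge $c_q$. By \eqref{aq},
\begin{equation}\label{volume}
\sum_{q\subset W_i}(2s_q)^n\leq Nr_i^n,\qquad\text{where } N=\lceil C_3T^n\rceil .
\end{equation}
Moreover, $\sum_iNr_i^n\leq CT^n|\Omega|\leq CT^{n-p}$. Since $p>n$, we can fix $T$ so large that
\begin{equation}\label{total}
\sum_iNr_i^n\leq\omega_n32^{-n}.
\end{equation}
By \eqref{aq} we also have $s_q/r_i\leq CT\lambda^{n/p-1}$. Using $p>n$ once more, we fix $\lambda$ so large that $2s_q\leq r_i$ for all $q\subset W_i$.

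{\em Step 4: transport.}
Apply Proposition~\ref{Proom} to the balls $B_i$, with $m_i=Nr_i^n$. We claim that $u^4\circ k_t$ is a homotopy of cost at most $C_*$, and that its end $u^5$ satisfies $|Du^5|\leq C_*$ a.e.\ outside the translated cores $c_q+y_i$.

Let $\varphi:X\to\R$ be $1$-Lipschitz and let $w=\varphi\circ u^4$. On the boundary of each core, $w$ is $C_*$-Lipschitz. Replace $w$ inside each core by a $C_*$-Lipschitz extension of these boundary values. By Lemma~\ref{L1}(b,c), the resulting function $\tilde w$ is $C_*$-Lipschitz on $Q_o$. Write $w-\tilde w=\sum_iw_i$, where $w_i\in W^{1,p}(\R^n)$ is supported in the cores contained in $\frac12B_i$. Parts (c) and (d) of Proposition~\ref{Proom} give
$$
w(k_t(x))=\tilde w(k_t(x))+\sum_iw_i(x-ty_i).
$$
The first term is $C_*$-Lipschitz in $(x,t)$. The terms of the series have disjoint supports, and $|\nabla w_i|\leq|Du^4|+C_*$. These bounds do not depend on $\varphi$, so the claim follows. Note that on $c_q+y_i$ the map $u^5$ is a translate of $u^4|_{c_q}$.

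{\em Step 5: enlarging the cores.}
Fix $i$, and consider the grid of cubes of side $r_i$ that contains $\theta W_i+y_i$. The set $G_i$ is connected, contains the center of this cube, and has measure at least $Nr_i^n$. So we can select $N$ cubes of the grid that meet $G_i$, include $\theta W_i+y_i$, and have connected union. Let $V_i$ be the union of the interiors of their doubles. This is a connected open subset of the $2R_i$-neighborhood of $G_i$. By Proposition~\ref{Proom}(a), the sets $V_i$ are pairwise disjoint and lie in $\frac78Q_o$.

The numbers $2s_q/r_i$ are powers of two not exceeding $1$. By \eqref{volume}, cubes of sides $2s_q$, $q\subset W_i$, can be packed without overlap into the $N$ selected cubes: place them in order of decreasing size. If $n=1$, place them instead in the order of the cores. Let $K_q$ be the concentric halves of the packed cubes. Lemma~\ref{L4} provides an isotopy of $V_i$ whose end maps each $K_q$ onto $c_q+y_i$ by a homothety.

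Translate $x_i+y_i$ to the origin and rescale by $1/r_i$. Then the position of the cores depends on $\lambda$ only, and there are finitely many possibilities for the selected cubes. By \eqref{aq} and \eqref{sq}, there are also finitely many possibilities for the numbers $s_q/r_i$. We choose one packing and one isotopy for each possibility. The isotopies, extended by the identity, then define an isotopy $\Theta_t$ of $Q_o$ for which $(x,t)\mapsto(\Theta_t(x),t)$ is $C_*$-bi-Lipschitz. Hence $u^5\circ\Theta_t$ is a homotopy of cost at most $C_*$. Its end $u^6$ satisfies $|Du^6|\leq C_*$ a.e.\ outside the cubes $K_q$, and by \eqref{cores} and \eqref{sq},
$$
[u^6]_{K_q}=\frac{r_i}{2\lambda s_q}\,[u^4]_{c_q}\leq1 .
$$
Let $U$ be the concatenation of the six homotopies leading from $u$ to $u^6$. All of them are relative to $\partial Q_o$ and take values in $u(Q_o)$. We have proved (a) and (b), and (c) follows from $2s_q\leq r_i$, \eqref{volume} and \eqref{total}.
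\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
We argue by induction on $n$, so Proposition~\ref{Pstep} is available. Assume that $\ell(Q)=1$, and let $A=[u]_Q$. Put $u_0=u$ and $\mathcal K_0=\{Q\}$. Given $u_j$, and a family $\mathcal K_j$ of disjoint cubes with $[u_j]_K\leq A$, apply Proposition~\ref{Pstep} in each $K\in\mathcal K_j$. This gives a homotopy $U^j$ from $u_j$ to a map $u_{j+1}$, stationary outside these cubes, and a new family $\mathcal K_{j+1}$. By induction, the cubes of $\mathcal K_j$ have sides at most $4^{-j}$ and total volume at most $2^{-j}$, and
\begin{equation}\label{iter}
|Du_j|\leq C_1A\ \text{ a.e.\ outside }\bigcup\mathcal K_j,\qquad\int_{\bigcup\mathcal K_j}|Du_j|^p\leq2^{-j}A^p .
\end{equation}
For $K\in\mathcal K_j$ we have $U^j(K\times I)\subset u_j(K)$, and this set has diameter at most $C4^{-j}A$ by Lemma~\ref{L1}(a). Therefore $u_j$ converges uniformly to a map $v$ with values in the compact set $u(Q)$. By \eqref{iter} and Lemma~\ref{L1}(b,d), $v$ is $C_1A$-Lipschitz.

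Define $U$ by running $U^j$ on the time interval $I_j=[1-2^{-j},1-2^{-j-1}]$, and put $U_1=v$. Then $U$ is continuous. The cost of $U^j$ on $K\in\mathcal K_j$ is computed with a time interval of length $\ell(K)$, and $\ell(K)\leq4^{-j}\leq2|I_j|$. Together with \eqref{iter}, this yields $\int_{Q\times I_j}|DU|^p\leq C|I_j|A^p$. Summing over $j$, we obtain $\la U\ra_Q\leq CA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Let $A=[u]_{Q_o}$. If $A=0$, take $h=\id$. Otherwise give $Q_o\times X$ the metric $A|x-x'|+d(a,a')$, and consider the graph map $\hat u(x)=(x,u(x))$. We have $[\hat u]_{Q_o}\leq3A$. Theorem~\ref{TH} provides a $CA$-Lipschitz map that agrees with $\hat u$ on $\partial Q_o$ and takes values in the graph of $u$. It has the form $(h,u\circ h)$, and $h$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{PA}

Theorem~\ref{TH}, and hence Proposition~\ref{Pskel}, are now known in all dimensions. Combining them gives a local replacement result.

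\begin{proposition}\label{Ploc}
Let $u\in W^{1,p}(D,X)$, where $D\subset\R^n$ and $p>n$, and let $\Omega$ be an open set with closure in the interior of $D$. Then there is $v\in W^{1,p}(D,X)$, equal to $u$ outside $\Omega$, such that
$$
v(q)\subset u(2q)\quad\text{and}\quad\lip(v|_q)\leq C\la u\ra_{2q}\qquad\text{for all } q\in\mathcal Q_2(\Omega).
$$
In particular, $\int_\Omega|Dv|^p\leq C\int_\Omega|Du|^p$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{Pskel} with $\lambda=2$, then Theorem~\ref{TH} on each cube $q$, and use Lemma~\ref{L1}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
We may assume that $M$ is closed. Indeed, if it has a boundary, we pass to its double, extend $u$ by reflection, and at the end compose $h$ with the folding map. Let $\hat u(x)=(x,u(x))$, regarded as a map onto the graph $\hat X\subset M\times X$.

Cover $M$ by compact sets $S_1,\ldots,S_m$, each lying in a bi-Lipschitz chart. We show by induction on $j$ that for every $\eps>0$ there are $u_j\in W^{1,p}(M,\hat X)$ and an open set $E_j$ such that $u_j=\hat u$ outside $E_j$, $|Du_j|$ is essentially bounded near $S_1\cup\ldots\cup S_j$, and
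\begin{equation}\label{small}
|E_j|+\int_{E_j}|Du_j|^p+\sup_Md(u_j,\hat u)<\eps .
\end{equation}
We start with $u_0=\hat u$ and $E_0=\varnothing$. Given $u_{j-1}$, work in the chart $D\supset S_j$, and choose an open set $O\supset S_j$ with compact closure in $D$. Let $g=|Du_{j-1}|$, extended by zero outside $D$, and let
$$
\Omega=O\cap\{\mathcal M(g^p)>T^p\}.
$$
Define $u_j$ by Proposition~\ref{Ploc}, and put $E_j=E_{j-1}\cup\Omega$. As $T\to\infty$, we have $|\Omega|\to0$. Hence $\int_\Omega|Du_j|^p\to0$, the diameters of the cubes $q\in\mathcal Q_2(\Omega)$ tend to zero uniformly, and $u_j\to u_{j-1}$ uniformly. So \eqref{small} holds for large $T$.

Let $T$ be large. If $q$ is close to $S_j$, then the point of $\R^n\setminus\Omega$ nearest to $q$ lies in $O$. At that point $\mathcal M(g^p)\leq T^p$, so $\la u_{j-1}\ra_{2q}\leq CT$. Also $g\leq T$ a.e.\ in $O\setminus\Omega$. Thus $|Du_j|$ is bounded near $S_j$. If $q$ is close to $S_1\cup\ldots\cup S_{j-1}$, then $2q$ lies in a fixed neighborhood of this set in which $g$ is bounded. Thus $|Du_j|$ is bounded near this set as well, and the induction is complete.

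The map $u_m$ has bounded gradient, so it is Lipschitz. Since it takes values in $\hat X$, it has the form $(h,u\circ h)$. Now (a)--(c), with $E=E_m$, follow from \eqref{small} with a smaller $\eps$ and from the absolute continuity of $\int|Du|^p$.
\end{proof}

\section{Proofs of Theorems~\ref{TC} and~\ref{TD}}\label{PCD}

\begin{proof}[Proof of Theorem~\ref{TC}]
A quasisymmetric homeomorphism of $\Sph^n$, $n\geq2$, onto an Ahlfors $n$-regular space belongs to $W^{1,p}$ for some $p>n$. This is the metric version of Gehring's higher integrability theorem \cite{HK,HKST}. Theorem~\ref{TA} gives Lipschitz maps $f\circ h$ with $h$ arbitrarily close to the identity, and hence homotopic to it. In particular $h$ is onto. For the last statement, Bonk and Kleiner \cite{BoK} proved that every Ahlfors $2$-regular, linearly locally contractible metric $2$-sphere is quasisymmetric to $\Sph^2$.
\end{proof}

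We will use the main result of \cite{EH} in the following form; see Theorem~1.1, Remark~1.2 and Theorem~6.8(a) there.

\begin{lemma}\label{LEH}
A Lipschitz map $v:Q_o\to X$ has a Lipschitz factorization $v=\phi\circ\psi$ through a metric tree if and only if $\rank\md(v,x)\leq1$ a.e. In that case the factorization can be chosen so that $\phi$ is $1$-Lipschitz and $\md(\psi,x)=\md(v,x)$ a.e. In particular, $|D\psi|=|Dv|$ a.e.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TD}]
The cube is bi-Lipschitz equivalent to a ball, so Theorem~\ref{TA} applies to it. Suppose first that $u=\phi\circ\psi$. Outside a set of arbitrarily small measure, $\psi$ agrees with a Lipschitz map $\psi'$ into $Z$. By Lemma~\ref{LEH}, $\phi\circ\psi'$ has rank at most one. Weak derivatives agree a.e.\ on the set where the functions agree, so $u$ has rank at most one.

Conversely, suppose that $u$ has rank at most one. Let $v_j=u\circ h_j$ be given by Theorem~\ref{TA} with $\eps=1/j$. We claim that $v_j$ has rank at most one.

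Let $\pi:X\to\R^2$ be Lipschitz, and extend $w=\pi\circ u$ by reflections to a neighborhood of $Q_o$. If $w\circ h_j$ has a derivative of rank two at an interior point, then there is a flat two-dimensional disc $\Delta$ such that $w\circ h_j|_{\partial\Delta}$ has non-zero winding number around every point of some closed disc $B$. The same is true of $w\circ(\gamma+y)$, if $\gamma$ is a smooth map uniformly close to $h_j|_\Delta$ and $y\in\R^n$ is small. So the image of $w\circ(\gamma+y)$ contains $B$.

On the other hand, by Fubini's theorem and mollification, for a.e.\ small $y$ this map belongs to $W^{1,p}(\Delta,\R^2)$ and its derivative is $Dw(\gamma+y)D\gamma$, which has rank at most one a.e. Since $p>2$, the area formula applies \cite{MM} and shows that its image has measure zero. This contradiction proves the claim.

Write $v_j=\phi_j\circ\psi_j$ as in Lemma~\ref{LEH}, and let $d_j(x,y)=d(\psi_j(x),\psi_j(y))$. Since $|D\psi_j|=|Dv_j|\to|Du|$ in $L^p$, the pseudometrics $d_j$ are equicontinuous by Lemma~\ref{L1}(a). A subsequence converges uniformly to a pseudometric $d_\infty$. Let $Z$ be the associated metric space and $\psi:Q_o\to Z$ the quotient map.

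The four point condition passes to the limit, so $Z$ is $0$-hyperbolic. It is also connected, and therefore it is a metric tree \cite[Chapter~2]{Ch}. Lemma~\ref{L1}(d), applied to the functions $d_j(\cdot,y)$, shows that $\psi\in W^{1,p}(Q_o,Z)$. Finally, $d(v_j(x),v_j(y))\leq d_j(x,y)$ and $v_j\to u$ uniformly. Hence $d(u(x),u(y))\leq d_\infty(x,y)$, and $u=\phi\circ\psi$ for a $1$-Lipschitz map $\phi:Z\to X$.
\end{proof}

\end{document}
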